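# Online conformal inference with overlapping groups: horizon-free bounds, convergence rates and optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

Group-conditional adaptive conformal inference (GCACI) calibrates prediction sets online on $k$ groups that may overlap. Its known guarantee lets the number of errors in a group deviate from its target by order $\sqrt T$ after $T$ rounds. Ramalingam, Kiyani and Roth conjectured that, for binary groups, the deviation grows much more slowly, and perhaps is bounded by a function of $k$ alone. We prove the strong form of this conjecture and show that the worst case is $k^{(1/2+o(1))k}$. We also determine what an arbitrary procedure can achieve: the minimax deviation is of order $\min\{T,\sqrt{T\log k}\}$ for $T\le 3^k$, and of order $2^k$ for $T\ge 4^k$. Finally, indexing the step sizes by selection counts gives each group a pathwise guarantee in terms of its own size, together with a convergence rate for its instantaneous error rate on iid data.

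## 1 Introduction

### 1.1 Background

In online conformal prediction, a set $\mathcal C_t$ is produced for an outcome $Y_t$ at each time $t$. The aim is to miss a fraction $\alpha$ of the outcomes, whatever the data. Adaptive conformal inference (ACI) [11] raises a threshold after an error and lowers it after a success. The threshold stays bounded and, up to the step size, records the number of errors minus $\alpha t$. The error proportion is therefore within $O(1/t)$ of $\alpha$. With decaying step sizes, the threshold also converges on iid data [4].

Humbert, Gazin, Heller and Roquain [14] carried both properties over to selective inference. Their threshold moves only at selected times, and its step size is indexed by the number of selections. The guarantee then concerns the selected subsequence and depends only on the length of that subsequence.

### 1.2 Overlap effect

Coverage is often wanted on several subsequences at once, for instance on groups defined by age, sex and region. One example can belong to several groups, but it receives a single prediction set. The GCACI method of Ramalingam, Kiyani and Roth [17], found independently in [5], keeps one parameter per group. Its threshold is the sum of the parameters of the groups containing the example.

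Overlap breaks the one-dimensional argument. An example lying in two groups with parameters $L$ and $-L$ has threshold $0$, however large $L$ is. Nothing then pushes the parameters back. The bound proved in [17] on the parameter vector $\theta_T$ is $O(\sqrt T)$, which is tight when group memberships are real weights. For binary groups, the authors observed small parameters in their experiments and stated the following.

**Conjecture** ([17, §1.1]). *For binary groups, $\|\theta_T\|$ is bounded by a much more slowly growing function of $T$, or perhaps by a function of $k$ alone.*

### 1.3 Related work and main contributions

Other methods for overlapping groups include the multivalid procedures of [13, 7] and the recent parameter-free method of [8]. To our knowledge, the worst-case guarantees of all these methods on the excess number of errors grow at least like a square root of the sample size, and the conjecture has remained open. Boundedness results of a similar kind are classical for the perceptron [9, 3]; see Appendix A.

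We take from [14] the idea of indexing step sizes by selection counts. To bound the parameters, we follow the distance from $\theta_t$ to each subspace spanned by membership vectors. This distance moves only when the current membership vector lies outside the subspace. Suitably shifted, these distances combine into a Lyapunov function. We obtain the following.

- (i) *Proof of the conjecture.* The GCACI parameters are bounded independently of the horizon, for any bounded step sizes. With a constant step, the error proportion of a group of size $N$ is within $O_k(1/N)$ of $\alpha$, in place of $O_k(\sqrt T/N)$.
- (ii) *Selection clocks.* A variant with decaying steps has error $O_k(N^{\beta-1})$ in every group, however rare. Its instantaneous error rates converge, in time average, on iid data.
- (iii) *The worst case of GCACI.* It equals $k^{(1/2+o(1))k}$, and it is already exponential for nested groups.
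- (iv) *The minimax rate.* We determine it up to constants for $T\le3^k$ and for $T\ge4^k$, and up to a factor $\sqrt{\log k}$ in between.

The pathwise bounds are in §2, the iid result in §3, and the lower bounds in §4. Two further applications are in §5. Proofs are in Appendices B and C.

## 2 Preliminaries

### 2.1 Setting

Let $(X_t,Y_t)_{t\ge1}$ be an arbitrary sequence in $\mathcal X\times\mathcal Y$, and let $\mathcal F_t$ be the information available after round $t$. The groups are given by $k$ selection rules $S_t^1,\dots,S_t^k:\mathcal X\to\{0,1\}$, which may depend on $\mathcal F_{t-1}$. The *pattern* at time $t$ is
$$g_t=(S_t^1(X_t),\dots,S_t^k(X_t))\in\{0,1\}^k .$$
We assume that each pattern has at most $m$ ones, with $1\le m\le k$. The choice $m=k$ is always allowed.

A score $V_t:\mathcal X\times\mathcal Y\to[0,B]$ is also chosen from the past. A threshold $q_t\in\mathbb R$ gives the set $\mathcal C_t=\{y:V_t(X_t,y)\le q_t\}$, and we put $\mathrm{err}_t=\mathbf 1\{Y_t\notin\mathcal C_t\}$.

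Throughout, $\alpha\in(0,1)$, $\mu=\min(\alpha,1-\alpha)$, $\|\cdot\|$ is the Euclidean norm, and $x(i)$ is the $i$th coordinate of $x$.

### 2.2 Error rates

The size of group $i$ at time $t$ and the vector of *excess counts* are
$$N_t^i=\sum_{u\le t}g_u(i),\qquad U_t=\sum_{u\le t}(\mathrm{err}_u-\alpha)\,g_u .$$
When $N_t^i\ge1$, the false coverage proportion of group $i$ is
$$\mathrm{FCP}_t^i=\frac1{N_t^i}\sum_{u\le t}\mathrm{err}_u\,g_u(i)=\alpha+\frac{U_t(i)}{N_t^i}.$$
As in [17], we seek two-sided control, so over-coverage counts as an error too. For random data, we follow [14] and define the instantaneous error rate
$$\mathrm{IER}_t^i=\mathbb P(\mathrm{err}_t=1\mid g_t(i)=1,\mathcal F_{t-1}).$$

### 2.3 GCACI and its clocked version

**Definition 1** (GCACI [17]). Given $\theta_1\in\mathbb R^k$ and step sizes $\gamma_t>0$, set
$$q_t=\langle\theta_t,g_t\rangle,\qquad \theta_{t+1}=\theta_t+\gamma_t(\mathrm{err}_t-\alpha)\,g_t. \tag{1}$$

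When $\gamma_t$ decays with calendar time, a rare group adapts very slowly. With a single group, [14] avoids this by using the selection count as the clock. With several groups, we use the count of the rarest group currently selected.

**Definition 2** (Clocked GCACI). Fix $\gamma>0$, $\beta\in(0,1)$ and $\rho\ge0$. If $g_t\neq0$, the *level* of round $t$ is
$$\ell(t)=\big\lfloor\log_2\min\{N_t^i:g_t(i)=1\}\big\rfloor .$$
Each level $\ell\ge0$ has its own parameter $\theta^{(\ell)}\in\mathbb R^k$. At round $t$, recursion (1) is applied to $\theta^{(\ell(t))}$ with step size $\gamma2^{-\beta\ell(t)}$, and the other parameters stay fixed. Nothing is updated if $g_t=0$.

The parameter $\theta^{(\ell)}$ is initialized as soon as some group has size $2^\ell-1$. Its initial value is any vector of norm at most $\rho$ computed from the past.

The level is known before $Y_t$ is revealed, and the procedure stores $O(k\log t)$ numbers. Taking $\rho>0$ allows a warm start from the previous level.

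### 2.4 FCP bounds

Let
$$R=k\,m^{(k-1)/2}\,(B+\gamma m). \tag{2}$$

**Theorem 2.1** (Horizon-free bound). *Run GCACI with step sizes $\gamma_t\in(0,\gamma]$. For every data sequence and every $t$,*
$$\|\theta_t\|^2\le\|\theta_1\|^2+R^2 .$$
*If $\theta_1=0$ and $(\gamma_t)$ is nonincreasing, then every group with $N_t^i\ge1$ satisfies*
$$|\mathrm{FCP}_t^i-\alpha|\le\frac{2R}{\gamma_t\,N_t^i}.$$
*For a constant step size, the factor $2$ can be dropped.*

Theorem 2.1 is proved in §C.1. It establishes the strong form of the conjecture, since $R\le(B+\gamma k)k^{(k+1)/2}$.

**Theorem 2.2** (Bound in terms of the group size). *Run clocked GCACI and let $R_\rho=(\rho^2+R^2)^{1/2}$. For every data sequence, every $t$ and every group with $N_t^i\ge1$,*
$$|\mathrm{FCP}_t^i-\alpha|\le\frac{2R_\rho}{\gamma(1-2^{-\beta})}\,(N_t^i)^{\beta-1}.$$

Theorem 2.2 is proved in §C.2. The exponent is the one obtained in [14] for a single selection rule with steps $j^{-\beta}$. The bound involves neither the calendar time nor the sizes of the other groups.

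## 3 Convergence rates

**Assumption 1.** The pairs $(X_t,Y_t)$ are iid, and the score $V$ and the selection rules are fixed. Each group has probability $p_i>0$. Conditionally on any pattern of positive probability, the distribution function of $V(X_t,Y_t)$ is $\Lambda$-Lipschitz on $\mathbb R$.

The conditional quantiles need not be linear in the pattern.

**Theorem 3.1** (In-expectation rate). *Under Assumption 1, clocked GCACI satisfies, for all $T\ge1$,*
$$\frac1T\sum_{t=1}^T\sum_{i=1}^kp_i^2\,\mathbb E\big[(\mathrm{IER}_t^i-\alpha)^2\big]\le C\,\big(T^{-\beta}+T^{\beta-1}\big),$$
*where $C$ depends only on $k,B,\Lambda,\gamma,\beta$ and $\rho$.*

Theorem 3.1 is proved in §C.3.

**Remark 3.1** (Choosing $\beta$). For $\beta<1/2$, a single procedure has excess counts $O(N^\beta)=o(\sqrt N)$ on every sequence, and averaged squared IER error $O(T^{-\beta})$ on iid data. Both statements hold in all groups simultaneously.

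## 4 Optimality

### 4.1 Worst case of GCACI

Fix $\alpha$, $B>0$ and a constant step $\gamma>0$, and start from $\theta_1=0$. Let $\Theta_k$ be the supremum of $\|\theta_t\|_\infty$ over all times and all sequences of patterns and scores. Since $\theta_{t+1}=\gamma U_t$, the worst excess count is $\Theta_k/\gamma$.

**Theorem 4.1.**

- *(i) For $k\ge2$, we have $\Theta_k\ge2^{k-2}B$, and this value is reached with nested groups.*
- *(ii) As $k\to\infty$, we have $\Theta_k=k^{(1/2+o(1))k}$.*

Theorem 4.1 is proved in §C.4. It shows that the exponent $k/2$ in (2) cannot be improved.

### 4.2 Minimax rate

Now consider all deterministic procedures, with arbitrary prediction sets. Take $\mathcal X=\{0,1\}^k$ and $g_t=X_t$, and define
$$D(T,k)=\inf_{\text{procedures}}\ \sup_{\text{sequences}}\ \max_{t\le T}\|U_t\|_\infty .$$

**Theorem 4.2.** *For all $k\ge2$ and $T\ge1$,*
$$\frac{\mu^3}{300}\max_{2\le n\le k}\min\big\{T,\sqrt{T\log n},\,2^{k-n}\big\}\le D(T,k)\le\min\Big\{T,\sqrt{\tfrac12T\log(2k)},\,2^{k-1}\Big\}.$$
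*Consequently, with constants depending only on $\alpha$, we always have $D(T,k)\gtrsim\min\{\sqrt T,2^k\}$, and*
$$D(T,k)\asymp\begin{cases}\min\{T,\sqrt{T\log k}\}&\text{if }T\le3^k,\\ 2^k&\text{if }T\ge4^k.\end{cases}$$

Theorem 4.2 is proved in §C.5. The lower bound also holds on every path of a randomized procedure, provided that the patterns may depend on past errors.

**Remark 4.1** (The weak form of the conjecture). One might hope for a bound that grows slowly in $T$ and polynomially in $k$. This is impossible for any procedure. Already $\lceil\frac12\log_2T\rceil$ binary groups force an excess count of order $\sqrt T$, which rules out every bound of the form $\mathrm{poly}(k)\,T^{1/2-\varepsilon}$.

## 5 Application to debiasing and to the perceptron

The stability result behind Theorem 2.1 does not depend on the coverage loss. We first apply it to the multigroup debiasing recursion of [5]. Given the residuals $r_t\in[-B,B]$ of a point predictor, let
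$$\theta_1=0,\qquad\theta_{t+1}=\theta_t+\gamma\,(r_t-\langle\theta_t,g_t\rangle)\,g_t. \tag{3}$$

**Corollary 5.1.**

- *(i) If $0<\gamma\le1/m$, recursion (3) satisfies, for all $T$ and $i$,*
$$\Big|\sum_{t\le T}g_t(i)\,(r_t-\langle\theta_t,g_t\rangle)\Big|\le\frac{B\,k\,m^{(k-1)/2}}{\gamma}.$$
- *(ii) Run the perceptron from $0$ with unit step on inputs in $\{-1,0,1\}^k$, with arbitrary labels. Its weight vector always has norm at most $k^{(k+3)/2}$.*

Corollary 5.1 is proved in §C.6. Part (i) says that the average bias in a group of size $N$ is $O_k(1/N)$, even when the groups overlap.

## 6 Discussion

For a fixed number of binary groups, overlap does not change the $1/N$ rate of ACI. It changes the constant, which is $k^{(1/2+o(1))k}$ for GCACI and of order $2^k$ for the best procedure. Our bounds therefore improve on the square-root guarantees only when the horizon is long relative to $k$, and Theorem 4.2 shows that some restriction of this kind is unavoidable.

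Several questions remain. For $3^k<T<4^k$, our bounds on $D(T,k)$ can differ by a factor of up to $\sqrt{\log k}$. Theorem 3.1 controls a time average, and we do not claim that its rate is optimal; see [12] for the trade-off between long-run and instantaneous coverage without groups. Finally, the worst cases in §4 use carefully chosen sequences. They do not explain why the parameters are so small in the experiments of [17].

## A Relation to existing work

The perceptron cycling theorem [16, 9] concerns sequences $x_{t+1}=x_t+f_t$, where $f_t$ lies in a fixed finite set and $\langle x_t,f_t\rangle\le0$. It states that such sequences are bounded. Amaldi and Hauser [3] generalized it and gave bounds in terms of condition numbers. Analogous results hold for successive projections onto finitely many affine subspaces [1, 15].

The qualitative phenomenon behind Theorem 2.1, and the idea of arguing over the subspaces spanned by the update directions, belong to this literature. Its relevance to the conjecture appears to have gone unnoticed. We contribute an explicit Lyapunov function that allows arbitrary step sizes. Weighting it by lattice covolumes yields the sharp exponent.

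The quantity $D(T,k)$ is the value of a vector balancing game. The exponential potential in our upper bound is due to Spencer [10], who also proved a matching lower bound for sign vectors when the horizon equals the dimension. Bárány [6] treated infinite horizons for finite sets of vectors, where the answer is governed by a zonotope; the order $2^k$ is of this type. Our lower bound covers all horizons at once. It uses some of the groups as binary digits to cancel the gradient of a potential on the others.

The summation by parts in §C.1 follows [4, 14]. The main non-elementary external result that we use is the theorem of Alon and Vu [2], stated in §C.4.

## B A general stability result

**Theorem B.1.** *Let $L\ge1$ and $b\ge0$. Let $x_{t+1}=x_t+s_tg_t$ in $\mathbb R^k$, where $s_t\in\mathbb R$, $g_t\in\mathbb Z^k$ and $\|g_t\|\le L$. Suppose that*
$$s_t\langle g_t,x_{t+1}\rangle\le b\,|s_t|\qquad\text{for all }t. \tag{4}$$
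*Then $\|x_t\|^2\le\|x_1\|^2+(b\,k\,L^{k-1})^2$ for all $t$.*

*Proof.* Fix $b'>b$. Let $\mathcal E$ be the finite family of subspaces spanned by integer vectors of norm at most $L$, including $\{0\}$.

**Step 1: a radius for each subspace.** For $E\in\mathcal E$ of dimension $r$, let $v(E)$ be the $r$-dimensional volume of a fundamental cell of the lattice $E\cap\mathbb Z^k$, with $v(\{0\})=1$. Then
$$1\le v(E)\le L^r .$$
The first inequality holds because $v(E)^2$ is the Gram determinant of an integer basis. For the second, $r$ independent integer vectors of $E$ of norm at most $L$ generate a sublattice, whose covolume is at most $L^r$ by Hadamard's inequality.

Let $g\notin E$ be an integer vector of norm at most $L$. Put $E'=E+\mathbb Rg\in\mathcal E$ and $d=\mathrm{dist}(g,E)$. A basis of $E\cap\mathbb Z^k$ together with $g$ generates a sublattice of $E'\cap\mathbb Z^k$ of covolume $d\,v(E)$. Hence $v(E')\le d\,v(E)$.

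Define $R_E=b'rL^{r-1}/v(E)$, so that $R_{\{0\}}=0$. The preceding bounds give
$$d\,R_{E'}\ge\frac{b'(r+1)L^r}{v(E)}\ge L\,R_E+b'. \tag{5}$$

**Step 2: the Lyapunov function.** Let
$$W(x)=\max_{E\in\mathcal E}\big\{\mathrm{dist}(x,E)^2+R_E^2\big\}.$$
Then
$$\|x\|^2\le W(x)\le\|x\|^2+(b'kL^{k-1})^2 .$$
It suffices to prove $W(x_{t+1})\le W(x_t)$, and then to let $b'\downarrow b$.

Write $x=x_{t+1}$, $g=g_t$ and $s=s_t$. Let $E$ attain the maximum in $W(x)$. We show that
$$\mathrm{dist}(x_t,E)\ge\mathrm{dist}(x,E), \tag{6}$$
which implies $W(x_t)\ge W(x)$. If $s=0$ or $g\in E$, the two distances are equal. Assume from now on that $s\ne0$ and $g\notin E$.

**Step 3: the distance to $E$ is pushed back.** Write $g=p+d\,u$, where $p\in E$ and $u$ is a unit vector orthogonal to $E$. Let $E'=E+\mathbb Rg$, and let $P_E$ be the orthogonal projection onto $E$. Comparing the maximizer $E$ with $\{0\}$ and with $E'$ gives, respectively,
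$$\|P_Ex\|\le R_E,\qquad\langle u,x\rangle^2\ge R_{E'}^2-R_E^2 .$$
By (5) and $\|p\|^2\le L^2-d^2$,
$$d^2\langle u,x\rangle^2\ge(LR_E+b')^2-d^2R_E^2\ge(\|p\|R_E+b')^2 .$$
Since $|\langle p,x\rangle|\le\|p\|R_E$, it follows that
$$d\,|\langle u,x\rangle|\ge|\langle p,x\rangle|+b' .$$
Thus $\langle g,x\rangle=\langle p,x\rangle+d\langle u,x\rangle$ has the sign of $\langle u,x\rangle$, and its absolute value exceeds $b$. Condition (4) then forces $s\langle g,x\rangle<0$, and so $s\langle u,x\rangle<0$. Finally, $x_t=x-sg$ gives
$$\mathrm{dist}(x_t,E)^2=\mathrm{dist}(x,E)^2-2sd\langle u,x\rangle+s^2d^2\ge\mathrm{dist}(x,E)^2 .$$
This is (6). ∎

## C Proofs of main results

### C.1 Proof of Theorem 2.1

Put $s_t=\gamma_t(\mathrm{err}_t-\alpha)$.

- If $\mathrm{err}_t=1$, then $s_t>0$ and $q_t<B$. Hence $\langle g_t,\theta_{t+1}\rangle=q_t+s_t\|g_t\|^2\le B+\gamma m$.
- If $\mathrm{err}_t=0$, then $s_t<0$ and $q_t\ge0$. Hence $\langle g_t,\theta_{t+1}\rangle\ge-\gamma m$.

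So (4) holds with $b=B+\gamma m$, and Theorem B.1 with $L=\sqrt m$ gives the first claim.

For the second, use the convention $\gamma_0^{-1}=0$ and sum by parts:
$$U_t=\sum_{u\le t}\frac{\theta_{u+1}-\theta_u}{\gamma_u}=\sum_{u\le t}\big(\gamma_u^{-1}-\gamma_{u-1}^{-1}\big)(\theta_{t+1}-\theta_u).$$
The coefficients are nonnegative and sum to $1/\gamma_t$. Therefore $\|U_t\|\le2R/\gamma_t$. For a constant step, $U_t=\theta_{t+1}/\gamma_1$, which removes the factor $2$. ∎

### C.2 Proof of Theorem 2.2

On the rounds of level $\ell$, the parameter $\theta^{(\ell)}$ follows (1) with constant step $\gamma2^{-\beta\ell}\le\gamma$. By Theorem 2.1, its norm never exceeds $R_\rho$. The updates telescope, so
$$\Big|\sum_{u\le t:\ \ell(u)=\ell}(\mathrm{err}_u-\alpha)\,g_u(i)\Big|\le\frac{2R_\rho}{\gamma}\,2^{\beta\ell}.$$
Every round $u\le t$ with $g_u(i)=1$ has level at most $\log_2N_t^i$. Summing over these levels gives
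$$|U_t(i)|\le\frac{2R_\rho}{\gamma(1-2^{-\beta})}\,(N_t^i)^\beta.\qquad∎$$

### C.3 Proof of Theorem 3.1

**Patterns at a given level.** Let $\mathcal P_{t,\ell}$ be the set of nonzero patterns that would receive level $\ell$ at time $t$. A pattern belongs to it exactly when its support is contained in $I_{t,\ell}$ but not in $I_{t,\ell+1}$, where
$$I_{t,\ell}=\{i:1+N_{t-1}^i\ge2^\ell\}.$$
In particular, $\mathcal P_{t,\ell}$ is $\mathcal F_{t-1}$-measurable. We use three facts.

- (a) The sets $I_{t,\ell}$ increase with $t$. Hence $\mathcal P_{t,\ell}$ changes at most $2k$ times for each $\ell$.
- (b) At time $t$, at most $k$ of the sets $\mathcal P_{t,\ell}$ are nonempty, and these have $\ell\le\log_2t$.
- (c) At most $k2^\ell$ rounds have level $\ell$. Indeed, each such round selects a group whose size lies in $[2^\ell,2^{\ell+1})$, and this happens at most $2^\ell$ times per group.

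**A potential for each level.** Let $\pi_g$ be the probability of the pattern $g$; patterns with $\pi_g=0$ are omitted. Define
$$f_g(q)=\int_0^q\big(\alpha-\mathbb P(V(X_1,Y_1)>z\mid g_1=g)\big)\,dz,\qquad F_{t,\ell}(\theta)=\sum_{g\in\mathcal P_{t,\ell}}\pi_g\,f_g(\langle\theta,g\rangle).$$
The gradient of $F_{t,\ell}$ is $\Lambda m$-Lipschitz, and $|F_{t,\ell}(\theta)|\le\sqrt m\,\|\theta\|$. Put
$$H_{t,\ell}=-\nabla F_{t,\ell}(\theta_t^{(\ell)})=\mathbb E\big[\mathbf 1\{\ell(t)=\ell\}(\mathrm{err}_t-\alpha)g_t\mid\mathcal F_{t-1}\big].$$
Both $F_{t,\ell}$ and $H_{t,\ell}$ are zero when $\mathcal P_{t,\ell}$ is empty, which is the case before $\theta^{(\ell)}$ is initialized. We have $\sum_\ell H_{t,\ell}(i)=p_i(\mathrm{IER}_t^i-\alpha)$. By (b) and the Cauchy–Schwarz inequality,
$$\sum_ip_i^2(\mathrm{IER}_t^i-\alpha)^2\le k\sum_{\ell\le\log_2t}\|H_{t,\ell}\|^2. \tag{7}$$

**Descent.** Let $\eta_\ell=\gamma2^{-\beta\ell}$. The Lipschitz gradient gives
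$$\eta_\ell\|H_{t,\ell}\|^2\le\mathbb E\Big[F_{t,\ell}(\theta_t^{(\ell)})-F_{t,\ell}(\theta_{t+1}^{(\ell)})+\tfrac12\Lambda m^2\eta_\ell^2\,\mathbf 1\{\ell(t)=\ell\}\ \Big|\ \mathcal F_{t-1}\Big].$$
Sum over $t\le T$. By (a), the differences telescope on at most $2k+1$ intervals. Each interval contributes at most $2\sqrt mR_\rho$, because $\|\theta^{(\ell)}\|\le R_\rho$. Using (c) for the last term,
$$\sum_{t\le T}\mathbb E\|H_{t,\ell}\|^2\le\frac{2(2k+1)\sqrt mR_\rho}{\gamma}\,2^{\beta\ell}+\frac{\Lambda m^2k\gamma}{2}\,2^{(1-\beta)\ell}.$$
The sum over $\ell\le\log_2T$ is $O(T^\beta+T^{1-\beta})$. Combining this with (7) and dividing by $T$ concludes the proof. ∎

### C.4 Proof of Theorem 4.1

Let $a_j=e_1+\dots+e_j$ and $\sigma_j=\langle\theta,a_j\rangle$, with $\sigma_0=0$. The patterns $a_j$ correspond to nested groups. Put $u_0=l_0=0$ and, for $j\ge1$,
$$u_j=2^{j-1}B,\qquad l_j=(2^{j-1}-1)B .$$

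**Lemma C.1.** *From any state, finitely many rounds with patterns in $\{a_1,\dots,a_j\}$ lead to $\sigma_j\ge u_j$. The same holds for the target $\sigma_j\le-l_j$. These rounds do not change the coordinates beyond $j$.*

*Proof.* The case $j=0$ is trivial. Assume the result for $j$.

As long as $\theta(j+1)<B+l_j$, make $\sigma_j\le-l_j$ and present $a_{j+1}$ with score $B$. The threshold is below $B$, so an error occurs and $\theta(j+1)$ increases by $\gamma(1-\alpha)$. This loop ends with
$$\theta(j+1)\ge B+l_j. \tag{8}$$
Now make $\sigma_j\ge u_j$. Then $\sigma_{j+1}\ge B+l_j+u_j=u_{j+1}$.

For the other target, as long as $\theta(j+1)\ge-u_j$, make $\sigma_j\ge u_j$ and present $a_{j+1}$ with score $0$. The threshold is nonnegative, so $\theta(j+1)$ decreases by $\gamma\alpha$. Once $\theta(j+1)<-u_j$, make $\sigma_j\le-l_j$. Then $\sigma_{j+1}\le-(u_j+l_j)=-l_{j+1}$. ∎

Part (i) is (8) with $j=k-1$. The upper bound in (ii) follows from Theorem 2.1. For the lower bound, we use the following result.

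> **Theorem** (Alon and Vu [2]). Let $\chi(n)$ be the largest absolute value of an entry of $A^{-1}$, over all invertible $n\times n$ matrices $A$ with entries in $\{0,1\}$. Then $\chi(n)=n^{(1/2+o(1))n}$.

Let $M=2\gamma k^2$, and let $r=O(\log k)$ be the smallest integer with $l_r\ge M$. For large $k$, put $n=k-r$. Choose $A$, $i$ and $j$ with $|(A^{-1})_{ij}|=\chi(n)$. View the rows $A_1,\dots,A_n$ as patterns on the last $n$ groups, and let $x$ denote the last $n$ coordinates of $\theta$.

We steer $x$ towards $x^*=MA^{-1}e_j$, which satisfies $\langle A_h,x^*\rangle\in\{0,M\}$ for all $h$. Write $z=A(x-x^*)$. As long as some $|z(h)|\ge\gamma n$, proceed as follows.

- If $z(h)\ge\gamma n$, then $\langle A_h,x\rangle\ge0$. Present $A_h$ with score $0$. This moves $x$ by $-\gamma\alpha A_h$.
- If $z(h)\le-\gamma n$, then $\langle A_h,x\rangle<M$. Use Lemma C.1 to make $\sigma_r\le-M$, which leaves $x$ unchanged. Then present $a_r+A_h$ with score $B$. The threshold is negative, so $x$ moves by $\gamma(1-\alpha)A_h$.

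In both cases, the coefficient of $A_h$ has absolute value $s\in[\gamma\mu,\gamma]$ and sign opposite to $z(h)$. Hence $\|x-x^*\|^2$ decreases by at least
$$2s\gamma n-s^2n\ge\gamma^2\mu n .$$
The process therefore stops, with $\|z\|_\infty<\gamma n$. Since $x=x^*+A^{-1}z$,
$$|x(i)|\ge M\chi(n)-\gamma n^2\chi(n)\ge\gamma k^2\chi(n).$$
As $n=k-O(\log k)$, the right-hand side is $k^{(1/2+o(1))k}$. ∎

### C.5 Proof of Theorem 4.2

**Upper bounds.** A procedure can choose $\mathrm{err}_t$ by outputting $\emptyset$ or $\mathcal Y$. The bound $T$ is trivial.

For the second bound, choose $\mathrm{err}_t$ to minimize $\sum_i(e^{\lambda U_t(i)}+e^{-\lambda U_t(i)})$. By Hoeffding's lemma, a Bernoulli($\alpha$) choice would multiply this sum by at most $e^{\lambda^2/8}$ in expectation, and the minimizing choice does no worse. Hence, for $t\le T$,
$$\|U_t\|_\infty\le\frac{\log(2k)}\lambda+\frac{\lambda T}8 .$$
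Optimizing over $\lambda$ gives $\sqrt{T\log(2k)/2}$.

For the third bound, keep a separate excess count for each pattern, and make an error exactly when the count of the current pattern is nonpositive. Each count stays in $[-\alpha,1-\alpha]$, and each group is a union of $2^{k-1}$ patterns.

**Lower bound.** Fix $n\in\{2,\dots,k\}$. Put $h=k-n$ and $\lambda_0=32\cdot2^{-h}/\mu^2$. If $\lambda_0>1$, a single round with a nonzero pattern gives $\|U_1\|_\infty\ge\mu\ge\mu^32^h/32$, which is enough. Assume that $\lambda_0\le1$, and let
$$\lambda=\min\Big\{1,\ \max\big\{\lambda_0,\sqrt{(\log n)/T}\big\}\Big\}\in[\lambda_0,1].$$
For $U\in\mathbb R^k$, define
$$\Phi(U)=\frac1\lambda\log\Big(\frac1n\sum_{i\le n}e^{\lambda U(i)}\Big),\qquad Z(U)=\sum_{j=1}^h2^{-j}U(n+j).$$
Both vanish at $0$. Moreover, $\Phi(U)\le\|U\|_\infty$ and $|Z(U)|\le\|U\|_\infty$.

At the current state $U$, let $w$ be the probability vector on $\{1,\dots,n\}$ with $w(i)\propto e^{\lambda U(i)}$. Stop if $\max_iw(i)>2/3$.

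Otherwise, there is a set $I$ whose weight $p=w(I)$ lies in $[1/3,2/3]$. Take a single index of weight at least $1/3$ if one exists; if not, add indices until the weight reaches $1/3$. Present the following pattern: its first $n$ coordinates are the indicator of $I$, and its last $h$ coordinates are the first $h$ binary digits of $p$.

Whatever the procedure does, $s=\mathrm{err}-\alpha$ satisfies $\mu\le|s|\le1$. The increment of $Z$ is $\tilde ps$, with $|\tilde p-p|\le2^{-h}$. The increment of $\Phi$ is $\psi(\lambda s)/\lambda$, where
$$\psi(x)=\log(1-p+pe^x).$$
We have $\psi(0)=0$ and $\psi'(0)=p$. Also $\psi''(x)=o/(1+o)^2$ with $o=pe^x/(1-p)$. For $|x|\le1$, the number $o$ lies in $[1/(2e),2e]$, so $\psi''(x)\ge1/8$. Therefore $\psi(x)\ge px+x^2/16$ on $[-1,1]$, and $\Phi-Z$ increases by at least
$$\frac{\lambda\mu^2}{16}-2^{-h}\ge\frac{\lambda\mu^2}{32}.$$

There are two cases.

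- If all $T$ rounds are played, then $2\|U_T\|_\infty\ge\Phi-Z\ge\lambda\mu^2T/32$.
- If we stop at a state $U$ with $w(i)>2/3$, then $e^{\lambda U(i)}>\frac{2n}3e^{\lambda\Phi(U)}$. Since $\Phi(U)\ge Z(U)$, this gives
$$2\|U\|_\infty\ge U(i)-Z(U)\ge\frac{\log(2n/3)}\lambda\ge\frac{\log n}{3\lambda}.$$

In both cases, by the choice of $\lambda$,
$$\max_{t\le T}\|U_t\|_\infty\ge\min\Big\{\frac{\lambda\mu^2T}{64},\frac{\log n}{6\lambda}\Big\}\ge\frac{\mu^2}{300}\min\big\{T,\sqrt{T\log n},2^h\big\}.$$
The argument holds path by path and for any outcomes. Against a deterministic procedure, it produces a fixed sequence of patterns.

**Consequences.** Taking $n=2$ gives $D(T,k)\gtrsim\min\{\sqrt T,2^k\}$, which matches the upper bound for $T\ge4^k$. For $T\le3^k$, take $n=\max\{2,\lfloor k/8\rfloor\}$. Then $\log n\asymp\log k$. Since $2^{7/8}>\sqrt3$, we also have
$$2^{k-n}\ge2^{7k/8-2}\gtrsim\sqrt{3^k\log k}\ge\sqrt{T\log k}.$$
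The lower bound is thus of order $\min\{T,\sqrt{T\log k}\}$. ∎

### C.6 Proof of Corollary 5.1

(i) Put $s_t=\gamma(r_t-\langle\theta_t,g_t\rangle)$. Since $\gamma\|g_t\|^2\le1$, the number $\langle g_t,\theta_{t+1}\rangle$ lies between $\langle g_t,\theta_t\rangle$ and $r_t$. It is therefore at most $B$ when $s_t>0$, and at least $-B$ when $s_t<0$. Theorem B.1 applies with $b=B$ and $L=\sqrt m$. The sum in the statement equals $\theta_{T+1}(i)/\gamma$.

(ii) On input $g_t$ with label $y_t\in\{-1,1\}$, the perceptron adds $y_tg_t$ to its weight vector $x_t$ only if $y_t\langle g_t,x_t\rangle\le0$. In that case $y_t\langle g_t,x_{t+1}\rangle\le\|g_t\|^2\le k$. Theorem B.1 applies with $b=k$ and $L=\sqrt k$. ∎
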